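\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title{On the exceptional eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bukh proved that every algebraic integer of degree $d$ is an eigenvalue of multiplicity $n/d-O(\sqrt n)$ of some digraph on $n$ vertices. We show that this estimate does not extend to undirected graphs: for infinitely many totally real algebraic integers, the multiplicity is at most $n/d-cn/\log n$. The reason is that a graph with $o(n/\log n)$ eigenvalues outside a bounded interval has essentially the spectrum of an integer symmetric matrix of bounded norm. This threshold is sharp. We find, for every compact interval, the order of magnitude of the least number of eigenvalues of a graph lying outside it, and we show that every probability measure on the real line is a limit of spectral measures of graphs.
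\end{abstract}

\maketitle

\section{Introduction}

In the 1970's, A. J. Hoffman asked which real numbers are eigenvalues of finite graphs \cite{Hof}. Such a number must be a totally real algebraic integer. D. Estes proved in 1992 that there is no other restriction \cite{Es}, and J. Salez showed later that trees suffice \cite{Sa}.

In 1993, Estes and R. Guralnick conjectured that every totally real algebraic integer $\lambda$ is \emph{representable}; that is, some integer symmetric matrix has no eigenvalues other than $\lambda$ and its conjugates. They proved this when the degree $d$ of $\lambda$ is at most four \cite{EG}. Counterexamples of large degree were found by E. Dobrowolski \cite{Do}, and counterexamples of degree six by J. McKee \cite{McK}.

In 2017, B. Bukh was led by his study of matrices with few distinct entries to the largest possible multiplicity of $\lambda$ \cite{Bu}. Conjugate eigenvalues have equal multiplicities, so that on $n$ vertices the multiplicity is at most $n/d$. For directed graphs, Bukh proved that the largest geometric multiplicity of any algebraic integer is
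\begin{equation}\label{bukh}
n/d-O(\sqrt n)
\end{equation}
\cite[Thm. 4]{Bu}. He conjectured that this theorem extends to undirected graphs when $\lambda$ is totally real. In his formal statement \cite[Conj. 5]{Bu} the error term is relaxed to $o(n)$, and he proved that statement for representable $\lambda$. For $d>1$, the only upper bound given there is $n/d$.

A second line of work concerns the distribution of the whole spectrum. For graphs of bounded degree, integrality imposes strong constraints on the limit distributions; this is the basis of L\"uck's approximation theorem \cite{Lu}, and it plays a role in the work of Koll\'ar and Sarnak on gap sets \cite{KS}. For the conjugates of algebraic integers in a real compact set, the limit distributions were characterized by A. Smith \cite{Sm}. In these results, no eigenvalue or conjugate is allowed to escape to infinity.

In this paper we determine how many eigenvalues of a graph must escape for the arithmetic constraints to disappear. For a compact interval $I$ of positive length, call an eigenvalue \emph{exceptional} if it lies outside $I$, and let $e_I(n)$ be the least number of exceptional eigenvalues of a graph on $n$ vertices. We prove (cf. Theorem \ref{intervals}) that
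$$
e_I(n)=\begin{cases}
O(1),&\mbox{if $I$ contains $0$ or $-1$},\\
\Theta(\sqrt n),&\mbox{if $I$ contains an integer, but neither $0$ nor $-1$},\\
\Theta(n/\log n),&\mbox{if $I$ contains no integer}.
\end{cases}
$$
The same two thresholds separate three classes of limit distributions (cf. Theorem \ref{limits}).

Our main application is that (\ref{bukh}) is false for undirected graphs, even with the error term $o(n/\log n)$ (cf. Theorem \ref{mult}). For instance, there is $c>0$ such that for large $n$ the multiplicity of $2\cos(\pi/18)$ in a graph on $n$ vertices is at most $n/6-cn/\log n$.

Section \ref{secPrelim} collects some standard tools, together with a method for turning integer matrices into graphs. Section \ref{secRound} contains the central result, Theorem \ref{round}: after removing $o(n/\log n)$ large eigenvalues from an adjacency matrix, what remains is close to an integer matrix. The three theorems just mentioned are deduced in section \ref{secExc}, and section \ref{secExample} treats some concrete eigenvalues.

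Let us be precise about the scope of these results. We refute the extension of (\ref{bukh}) to graphs, but we do not refute the weaker inequality of \cite[Conj. 5]{Bu}, and we make no claim about it. The order $n/\log n$ is proved to be exact for intervals; for multiplicities we prove only that the error is at least of this order.

\section{Spectra of integer matrices and graphs}\label{secPrelim}

Graphs are finite and simple, and their eigenvalues are those of the adjacency matrix, counted with multiplicity. For a real matrix $X$ we denote by $\|X\|$ the operator norm and by $\|X\|_2=(\sum X_{ij}^2)^{1/2}$ the Frobenius norm. If $X$ is symmetric of order $n$, we have
\begin{equation}\label{rowsum}
\|X\|\le\max_i\sum\nolimits_j|X_{ij}|,
\end{equation}
and the \emph{spectral measure} $\nu_X$ is the probability measure giving mass $1/n$ to each eigenvalue. Convergence of measures always means weak convergence. We write $I_n$ for the identity matrix and $J_n$ for the all-ones matrix.

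\subsection{Two standard tools}

\begin{lemma}\label{perturb}
Let $X,Y$ be real symmetric matrices of order $n$.
\begin{enumerate}
\item If $\rk(X-Y)\le r$, the numbers of eigenvalues of $X$ and $Y$ in any interval, possibly unbounded or reduced to a point, differ by at most $2r$.
\item If the eigenvalues are listed in increasing order, then $$\sum\nolimits_i(\lambda_i(X)-\lambda_i(Y))^2\le\|X-Y\|_2^2.$$
\end{enumerate}
\end{lemma}

The first item follows from Weyl's interlacing inequalities, and the second is the Hoffman--Wielandt inequality \cite{HW}. Hence, the limit of the spectral measures of a sequence of symmetric matrices of order $n\to\infty$ is not affected by symmetric perturbations of rank $o(n)$, or of Frobenius norm $o(\sqrt n)$.

\begin{lemma}\label{conc}
Let $T\subset\{0,1\}^n$ have at least $e^{-D}2^n$ elements, and let $\delta(z)$ be the Hamming distance from $z$ to $T$. If $z$ is uniformly distributed in $\{0,1\}^n$, then $\ex\,\delta(z)\le\sqrt{nD/2}$.
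\end{lemma}

\begin{proof}
Changing one coordinate changes $\delta$ by at most one. The bounded differences inequality \cite{McD} gives $\pr(\delta\le\ex\,\delta-t)\le e^{-2t^2/n}$ for all $t\ge0$. For $t=\ex\,\delta$, the left-hand side is $\pr(z\in T)\ge e^{-D}$.
\end{proof}

\subsection{From integer matrices to graphs}

\begin{definition}
A symmetric matrix is \emph{signed} if its entries lie in $\{0,1,-1\}$ and its diagonal entries lie in $\{0,-1\}$.
\end{definition}

The idea of correcting many copies of an integer matrix by low rank blocks coming from finite geometry is due to Bukh \cite{Bu}. We need a version which is explicit in the size of the entries.

\begin{proposition}\label{realize}
Let $M$ be an integer symmetric matrix of order $m$, with entries of absolute value at most $H$, where $H\ge1$ is an integer.
\begin{enumerate}
\item If the positive integer $q$ has no prime factor $\le H$, there is a graph on $mq^2$ vertices whose adjacency matrix $A$ satisfies $$\rk(A-M\otimes I_{q^2})\le m(H+1)q.$$
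\item For all $n\ge m$ there are an integer $N\le n/m$ and a graph on $n$ vertices with adjacency matrix $A$, such that $n-mN$ and the rank of $A-((M\otimes I_N)\oplus0)$ are both $O_M(\sqrt n)$.
\item If $M$ is signed, both quantities in (2) may be taken to be at most $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le k\le H$, let $P_k$ be the matrix indexed by $(\Z/q\Z)^2$ whose entry at $(x,y),(x',y')$ is $1$ if $x+ky=x'+ky'$, and $0$ otherwise. Since $1,\dots,H$ are units modulo $q$, two different points satisfy this equation for at most one $k$. Hence, for $0\le a\le H+1$, the symmetric matrix $S_a=\sum_{k<a}P_k$ has all diagonal entries equal to $a$, and all other entries in $\{0,1\}$. For an integer $c$ with $|c|\le H$, define
$$
G_c=S_{-c}\ \mbox{ if }c\le0,\qquad G_c=J_{q^2}-S_{c+1}\ \mbox{ if }c>0.
$$
Then $cI_{q^2}+G_c$ is a symmetric $\{0,1\}$-matrix with zero diagonal. Thus, the block matrix $A=(M_{ij}I_{q^2}+G_{M_{ij}})_{i,j}$ is an adjacency matrix.

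The columns of all $G_c$ lie in the space $U$ spanned by the characteristic vectors of the $(H+1)q$ lines $x+ky=t$. Therefore, the columns of $A-M\otimes I_{q^2}$ lie in $\R^m\otimes U$, and (1) follows.

For (2), let $q$ be the largest positive integer with $q\equiv1\pmod{H!}$ and $mq^2\le n$. Then $n<m(q+H!)^2$, so that $n-mq^2=O_M(\sqrt n)$. We take $N=q^2$ and add isolated vertices to the graph of (1).

For (3), let $N=\lfloor n/m\rfloor$. We replace each entry $0$, $1$, $-1$ of $M$ by the block $0$, $I_N$, $J_N-I_N$, respectively. This yields an adjacency matrix which differs from $M\otimes I_N$ by a matrix of rank at most $m$. We add $n-mN<m$ isolated vertices.
\end{proof}

\section{Rounding the bounded part of an adjacency matrix}\label{secRound}

Throughout this section, $A$ is the adjacency matrix of a graph on $n\ge2$ vertices, and we fix a decomposition into real symmetric matrices
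\begin{equation}\label{decomp}
A=B+E,\qquad \|B\|\le\rho,\qquad \rk E=r,
\end{equation}
where $1\le\rho\le n$. Note that every row of $B$ has Euclidean norm at most $\rho$.

\subsection{The threshold $n/\log n$}

\begin{theorem}\label{round}
Let $M$ be the integer symmetric matrix obtained by rounding each entry of $B$ to the nearest integer, ties being rounded towards zero. Then,
$$
\max_i\sum\nolimits_j|M_{ij}|\le\max_i\sum\nolimits_jM_{ij}^2\le4\rho^2,\qquad
\|B-M\|_2^2\le255\,\rho^4\sqrt{rn\log n}.
$$
\end{theorem}

In particular, $\|M\|\le 4\rho^2$ by (\ref{rowsum}). The proof compares two estimates for the distance from $B(z-z')$ to $\Z^n$, where $z,z'$ are random vertices of the cube. The lower estimate is the usual product of cosines from Littlewood--Offord theory, as in \cite{Ha}.

\begin{proof}
If $M_{ij}\ne0$, then $|B_{ij}|\ge|M_{ij}|-1/2\ge|M_{ij}|/2$. This proves the first assertion.

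Let $z,z'$ be independent and uniformly distributed in $\{0,1\}^n$, and denote
$$
\Phi=\ex\,\dist\left(B(z-z'),\Z^n\right)^2.
$$

We first bound $\Phi$ from above. Since $\|E\|\le\|A\|+\|B\|\le2n$, we have $|Ey|\le2n^{3/2}$ for all $y\in\{0,1\}^n$. In an orthonormal basis of the image of $E$, each of the $r$ coordinates of $Ey$ lies in a fixed interval, which is covered by $\lceil4n^{3/2}\rceil\le n^4$ intervals of length one. By the pigeonhole principle, there is a set $T\subset\{0,1\}^n$ with at least $n^{-4r}2^n$ elements, such that $|E(y-y')|\le\sqrt r$ for all $y,y'\in T$. As $A(y-y')$ belongs to $\Z^n$, we get
$$
\dist\left(B(y-y'),\Z^n\right)\le\sqrt r,\qquad \mbox{for all }y,y'\in T.
$$
Let $\delta$ be the Hamming distance to $T$, and let $y,y'\in T$ be nearest points to $z,z'$. Then $|z-y|^2=\delta(z)$ and $|z'-y'|^2=\delta(z')$, so that
$$
\dist\left(B(z-z'),\Z^n\right)\le\sqrt r+\rho\sqrt{\delta(z)}+\rho\sqrt{\delta(z')}.
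$$
Lemma \ref{conc} gives $\ex\,\delta\le\sqrt{2rn\log n}$. Since $r\le n$ and $2\log n\geq 1$, we have $r\le\sqrt{2rn\log n}$ too. Hence,
\begin{equation}\label{upper}
\Phi\le3r+6\rho^2\,\ex\,\delta\le9\rho^2\sqrt{2rn\log n}.
\end{equation}

We now bound $\Phi$ from below. For $t\in\R$, let $\langle t\rangle$ be the distance from $t$ to $\Z$. We use the elementary inequalities
$$
1-\cos2\pi t\le2\pi^2\langle t\rangle^2,\qquad \cos^2\pi t\le e^{-\pi^2\langle t\rangle^2}.
$$
Let $b$ be a row of $B$, and let $u=\sum_j\langle b_j\rangle^2$. Clearly, $u\le|b|^2\le\rho^2$. By independence,
$$
\ex\cos\left(2\pi\,b\cdot(z-z')\right)=\prod\nolimits_j\left|\frac{1+e^{2\pi ib_j}}2\right|^2=\prod\nolimits_j\cos^2\pi b_j\le e^{-\pi^2u}.
$$
The function $1-e^{-\pi^2u}$ is concave and vanishes at $u=0$. Therefore,
$$
\ex\,\langle b\cdot(z-z')\rangle^2\ge\frac{1-e^{-\pi^2u}}{2\pi^2}\ge\frac{1-e^{-\pi^2\rho^2}}{2\pi^2\rho^2}\,u\ge\frac u{20\rho^2}.
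$$
Summing over all rows, we obtain $\Phi\ge\|B-M\|_2^2/(20\rho^2)$. Together with (\ref{upper}) and $180\sqrt2<255$, this ends the proof.
\end{proof}

\subsection{The threshold $\sqrt n$}

So far we have used only that $A$ has integer entries and $\|A\|\le n$. The fact that the entries are $0$ or $1$ becomes visible when $r$ is smaller than $\sqrt n$. We detect it through the classical rank bound for entrywise products (see \cite[Sec. 3]{Bu} for its history).

\begin{proposition}\label{sqrt}
Let $\beta=\tr(B)/n$.
\begin{enumerate}
\item If $\beta\notin[-1,0]$, then $r^2+r\ge\beta^2(\beta+1)^2\,n/(4\rho^4)$.
\item There is a signed matrix $M'$ with $\|M'\|\le4\rho^2$ and $$\|B-M'\|_2^2=O_\rho\left(r^2+\sqrt{rn\log n}\right).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the symmetric matrix with entries $E_{ij}^2-E_{ij}$. The matrix $(E_{ij}^2)$ is a submatrix of $E\otimes E$, so that $\rk F\le r^2+r$. From $A_{ij}^2=A_{ij}$ we deduce
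$$
F_{ij}=B_{ij}(B_{ij}+1-2A_{ij}).
$$
Thus, $|F_{ij}|\le2\rho|B_{ij}|$ and $\|F\|_2^2\le4\rho^4n$. Since $A_{ii}=0$, convexity gives
$$
\tr F=\sum\nolimits_iB_{ii}(B_{ii}+1)\ge n\beta(\beta+1).
$$
Now, (1) follows from $(\tr F)^2\le\rk(F)\,\|F\|_2^2$.

Let $M$ be as in Theorem \ref{round}, and consider the integer symmetric matrix $F^*$ with entries $M_{ij}(M_{ij}+1-2A_{ij})$. By (\ref{rowsum}), $\|F^*\|\le8\rho^2$. Also,
$$
|F_{ij}-F^*_{ij}|=|B_{ij}-M_{ij}|\,|B_{ij}+M_{ij}+1-2A_{ij}|\le4\rho\,|B_{ij}-M_{ij}|.
$$
If $P$ is the orthogonal projection onto the image of $F$, we get
\begin{equation*}
\begin{split}
\|F^*\|_2^2&=\|PF^*\|_2^2+\|(I_n-P)(F^*-F)\|_2^2\\
&\le64\rho^4(r^2+r)+16\rho^2\|B-M\|_2^2.
\end{split}
\end{equation*}
Let $M'$ be obtained from $M$ by replacing $M_{ij}$ with zero whenever $F^*_{ij}\ne0$. Then $M'_{ij}\in\{0,2A_{ij}-1\}$ for all $i,j$, so that $M'$ is signed, and $\|M'\|\le4\rho^2$ by (\ref{rowsum}). At most $\|F^*\|_2^2$ entries have been changed, each of them by at most $2\rho$. Hence, (2) follows from Theorem \ref{round}.
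\end{proof}

\section{Exceptional eigenvalues}\label{secExc}

Decompositions as in (\ref{decomp}) arise in the following way. We diagonalize $A$ in an orthonormal basis, and we define $B$ by replacing the unwanted eigenvalues with a fixed real number. Then, $r$ is at most the number of replaced eigenvalues.

\subsection{Intervals}

\begin{theorem}\label{intervals}
Let $I$ be a compact interval of positive length.
\begin{enumerate}
\item If $I$ contains $0$ or $-1$, then $e_I(n)\le1$.
\item If $I$ contains an integer, but neither $0$ nor $-1$, then $e_I(n)=\Theta(\sqrt n)$.
\item If $I$ contains no integer, then $e_I(n)=\Theta(n/\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take the empty graph or the complete graph.

Let us prove the lower bounds. Fix $\rho\ge1$ with $I\subset[-\rho,\rho]$. Take a graph with $e_I(n)$ exceptional eigenvalues, and replace all of them with an element of $I$. We get a decomposition (\ref{decomp}) with $r\le e_I(n)$, in which the spectrum of $B$ is contained in $I$. In particular, $B_{ii}\in I$ for all $i$.

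In case (2), the interval $I$ is at a positive distance from $[-1,0]$, and Proposition \ref{sqrt} shows that $r=\Omega(\sqrt n)$. In case (3), Theorem \ref{round} gives
$$
n\,\dist(I,\Z)^2\le\|B-M\|_2^2\le255\,\rho^4\sqrt{rn\log n},
$$
so that $r=\Omega(n/\log n)$.

The upper bound in (2) follows from Lemma \ref{perturb} and Proposition \ref{realize}, applied to the matrix of order one whose entry is an integer in $I$.

For the upper bound in (3), choose integers $a\ne0$ and $b\ge3$ such that $a/(b-2)$ and $a/(b+2)$ belong to $I$. Let $T_m$ be the tridiagonal matrix of order $m$ with $b$ on the diagonal and $1$ next to it. Its eigenvalues lie in $[b-2,b+2]$, so that all eigenvalues of $aT_m^{-1}$ lie in $I$. By Lemma \ref{green} below, there is an integer symmetric matrix $M$ with
$$
\rk(M-aT_m^{-1})\le1,\qquad |M_{ij}|\le H:=|a|(b+1)^{2m}.
$$
Take a prime $q$ with $m(H+1)<q\le2m(H+1)$. Proposition \ref{realize} yields a graph on $n_m:=mq^2$ vertices, whose adjacency matrix differs from $aT_m^{-1}\otimes I_{q^2}$ by a matrix of rank at most
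$$
q^2+m(H+1)q\le2q^2.
$$
By Lemma \ref{perturb}, this graph has at most $4q^2=4n_m/m$ exceptional eigenvalues.

There is a constant $C$, depending only on $a$ and $b$, such that $n_m\le e^{Cm}$ for all $m$. For large $n$ we take $m=\lfloor(\log n)/(2C)\rfloor$, so that $n_m\le\sqrt n$. The disjoint union of $\lfloor n/n_m\rfloor$ copies of the above graph, completed to $n$ vertices by isolated ones, has at most $4n/m+\sqrt n=O(n/\log n)$ exceptional eigenvalues.
\end{proof}

The matrix in the next lemma is a single-pair matrix in the sense of Gantmacher and Krein \cite{GK}. It is the Green's function of $T_m$, with one of the two boundary conditions changed so as to avoid denominators.

\begin{lemma}\label{green}
There is an integer symmetric matrix $G$ of order $m$ such that $\rk(G-T_m^{-1})\le1$ and $|G_{ij}|\le(b+1)^{2m}$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $(u_i)$, $(v_i)$ be the solutions of $w_{i-1}+bw_i+w_{i+1}=0$ with
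$$
u_0=0,\quad u_1=1,\qquad v_0=-1,\quad v_1=0.
$$
They are integers of absolute value at most $(b+1)^i$. The recurrence shows that $u_iv_{i+1}-u_{i+1}v_i$ is independent of $i$; hence, it is equal to $1$.

Define $G_{ij}=u_{\min(i,j)}v_{\max(i,j)}$ for $1\le i,j\le m$. The same formula gives $G_{0j}=0$, so that for $1\le i<m$ we have
$$
(T_mG)_{ij}=G_{i-1,j}+bG_{ij}+G_{i+1,j}.
$$
For $i<j$ this vanishes by the recurrence for $u$, and for $i>j$ by the recurrence for $v$. For $i=j$ it is equal to $(u_{i-1}+bu_i)v_i+u_iv_{i+1}=1$. Thus, only the last row of $T_mG-I_m$ may be nonzero, and $G-T_m^{-1}=T_m^{-1}(T_mG-I_m)$ has rank at most one.
\end{proof}

\subsection{Limits of spectral measures}

\begin{definition}
Let $\cM_1$ be the set of all limits of spectral measures of sequences of integer symmetric matrices with uniformly bounded operator norm. Let $\cM_0$ be defined in the same way with signed matrices, and let $\cM_2$ be the set of all compactly supported probability measures on $\R$.

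For a positive function $r(n)$, let $\cL(r)$ be the set of all probability measures $\nu$ with the following property: there are $\rho>0$ and graphs $G_n$ on $n$ vertices whose spectral measures converge to $\nu$, such that for large $n$ at most $r(n)$ eigenvalues of $G_n$ lie outside $[-\rho,\rho]$.
\end{definition}

The inclusions $\cM_0\subset\cM_1\subset\cM_2$ are strict. In fact, any measure in $\cM_0$ has its mean in $[-1,0]$, which excludes the Dirac mass at $1$. Any $\nu\in\cM_1$ satisfies $\int(x^2-x)\,d\nu\ge0$, because $\tr M^2\ge\tr M$ for integer symmetric $M$; this excludes the Dirac mass at $1/2$.

\begin{theorem}\label{limits}
Let $r(n)$ be a positive function.
\begin{enumerate}
\item If $r(n)\to\infty$ and $r(n)=o(\sqrt n)$, then $\cL(r)=\cM_0$.
\item If $r(n)/\sqrt n\to\infty$ and $r(n)=o(n/\log n)$, then $\cL(r)=\cM_1$.
\item If $r(n)\log n/n\to\infty$ and $r(n)=o(n)$, then $\cL(r)=\cM_2$.
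\end{enumerate}
Moreover, every probability measure on $\R$ is a limit of spectral measures of graphs.
\end{theorem}

\begin{proof}
Take $\nu\in\cL(r)$, with graphs $G_n$ and $\rho\ge1$ as in the definition. Replacing the eigenvalues outside $[-\rho,\rho]$ with zero, we get decompositions $A_n=B_n+E_n$ with $\rk E_n\le r(n)=o(n)$. By Lemma \ref{perturb}, $\nu_{B_n}\to\nu$; in particular, $\nu\in\cM_2$.

In case (2), Theorem \ref{round} provides integer symmetric matrices $M_n$ with $\|M_n\|\le4\rho^2$ and $\|B_n-M_n\|_2^2=o(n)$. Hence, $\nu_{M_n}\to\nu$ and $\nu\in\cM_1$. In case (1), Proposition \ref{sqrt} allows us to take $M_n$ signed, so that $\nu\in\cM_0$.

For the opposite inclusions, it suffices to find $\rho$, measures $\nu_k\to\nu$, and graphs $G_{k,n}$ on $n$ vertices, such that for each fixed $k$, as $n\to\infty$:
\begin{itemize}
\item $G_{k,n}$ has $o(r(n))$ eigenvalues outside $[-\rho,\rho]$.
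\item The L\'evy distance from $\nu_k$ to the spectral measure of $G_{k,n}$ is at most $1/k+o(1)$.
\end{itemize}
Indeed, we may then take $G_n=G_{k(n),n}$, with $k(n)\to\infty$ slowly enough.

In cases (1) and (2), let $\nu_k=\nu_{M_k}$ for a sequence of matrices $M_k$ as in the definition of $\cM_0$ or $\cM_1$, with $\|M_k\|\le\rho$. Proposition \ref{realize} and Lemma \ref{perturb} give graphs $G_{k,n}$ whose spectral measures converge to $\nu_k$. They have $O_k(1)$ and $O_k(\sqrt n)$ eigenvalues outside $[-\rho,\rho]$, respectively.

In case (3), suppose that $\nu$ is supported in $[1-\rho,\rho-1]$. Using quantiles of $\nu$, we choose points $\theta_{k,1},\dots,\theta_{k,k}$ in this interval whose empirical measures $\nu_k$ converge to $\nu$. By Theorem \ref{intervals}, for each $j$ there is a graph on $\lfloor n/k\rfloor$ vertices with only $O_k(n/\log n)$ eigenvalues at distance greater than $1/k$ from $\theta_{k,j}$. We let $G_{k,n}$ be the disjoint union of these $k$ graphs and fewer than $k$ isolated vertices.

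If we disregard $\rho$, the last construction applies to any probability measure.
\end{proof}

\subsection{Multiplicities}

Let $\lambda$ be a totally real algebraic integer of degree $d$, with minimal polynomial $f$ and conjugates $\lambda_1<\dots<\lambda_d$. Following \cite{Bu}, we denote by $E_s(n,\lambda)$ the largest multiplicity of $\lambda$ as an eigenvalue of a graph on $n$ vertices.

\begin{definition}
A \emph{model} of $\lambda$ is an integer symmetric matrix $M$, indexed by a non-empty finite or countable set, such that $\sup_i\sum_j|M_{ij}|<\infty$ and $f(M)=0$.
\end{definition}

Thus, $\lambda$ is representable if and only if it has a finite model. We regard the index set of a symmetric matrix $M$ as a graph, in which $i\ne j$ are adjacent when $M_{ij}\ne0$.

\begin{theorem}\label{mult}
Denote $\Delta(n)=n/d-E_s(n,\lambda)\ge0$.
\begin{enumerate}
\item If $\lambda$ has no model, then $\Delta(n)=\Omega(n/\log n)$. This holds if $\disc(f)<d^d$. It holds too if $\lambda_d-\lambda_1<4$ and $\lambda$ is not representable.
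\item If $(\lambda_1+\dots+\lambda_d)/d\notin[-1,0]$, then $\Delta(n)=\Omega(\sqrt n)$.
\item If $\lambda$ has a finite model, then $\Delta(n)=O(\sqrt n)$. If it has a finite signed model, then $\Delta(n)=O(1)$.
\end{enumerate}
\end{theorem}

Item (3) is essentially Bukh's result for representable numbers \cite[Thm. 6]{Bu}; we include it for comparison.

\begin{proof}
Let $A_n$ be the adjacency matrix of a graph attaining $E_s(n,\lambda)$. All conjugates of $\lambda$ have this multiplicity, so that there are exactly $d\Delta(n)$ other eigenvalues. Replacing them with $\lambda$, we get a decomposition $A_n=B_n+E_n$ as in (\ref{decomp}), with
$$
f(B_n)=0,\qquad \rho=\max\{1,|\lambda_1|,|\lambda_d|\},\qquad r=d\Delta(n).
$$

Suppose that $\Delta(n)=o(n/\log n)$ along an infinite set of values of $n$, to which we restrict ourselves. Let us construct a model. Theorem \ref{round} gives integer symmetric matrices $M_n$ with absolute row sums at most $4\rho^2$, and $\|M_n-B_n\|_2^2=o(n)$. A telescoping sum shows that
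$$
\|M_n^j-B_n^j\|_2\le j(4\rho^2)^{j-1}\|M_n-B_n\|_2,\qquad j\ge1.
$$
Hence, $\|f(M_n)\|_2^2=o(n)$. Call an index \emph{bad} if its row in $f(M_n)$ is nonzero. Since $f(M_n)$ has integer entries, there are $o(n)$ bad indices.

The graph of $M_n$ has degree at most $4\rho^2$. Thus, for each fixed $R$, only $o(n)$ indices lie within distance $R$ of a bad one. Let $\mathcal P_R$ be the set of isomorphism classes of principal submatrices of the matrices $M_n$ on balls of radius $R$ without bad indices, with the center marked. This set is non-empty by the preceding remark, and it is finite because the degrees and the entries are bounded. Restriction maps $\mathcal P_{R+1}$ to $\mathcal P_R$. By K\"onig's lemma, there is a compatible sequence of such classes.

The union of this sequence is an integer symmetric matrix $M$ with a marked index, and absolute row sums at most $4\rho^2$. Let $i$ be any index, and take $R$ such that $i$ is within distance $R-d$ of the marked one. The $i$-th row of $f(M)$ is a sum over walks of length at most $d$ starting at $i$, all of which stay in the ball of radius $R$. Hence, it coincides with a row of some $f(M_n)$ whose index is not bad. We conclude that $f(M)=0$, and $M$ is a model. The remaining assertions of (1) follow from Lemma \ref{nomodel} below.

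For (2), we need only consider those $n$ with $\Delta(n)\le\sqrt n$. For them,
$$
\tr(B_n)/n=(\lambda_1+\dots+\lambda_d)/d+O(n^{-1/2}),
$$
and Proposition \ref{sqrt} gives $r=\Omega(\sqrt n)$.

Finally, in a finite model of order $m$ the multiplicity of $\lambda$ is $m/d$. Thus, (3) follows from Proposition \ref{realize} and Lemma \ref{perturb}.
\end{proof}

For finite models, the first item of the next lemma is Dobrowolski's obstruction to representability \cite{Do}.

\begin{lemma}\label{nomodel}
Suppose that $\lambda$ has a model $M$.
\begin{enumerate}
\item We have $\disc(f)\ge d^d$.
\item If $\lambda_d-\lambda_1<4$, then $\lambda$ is representable.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $M$ is a bounded self-adjoint operator on $\ell^2$. Since $f(M)=0$, this space is the orthogonal sum of the eigenspaces for $\lambda_1,\dots,\lambda_d$.

Let $e$ be a vector of the standard basis, and let $w_1,\dots,w_d$ be the squared norms of its components, so that $\sum w_i=1$. The vectors $e,Me,\dots,M^{d-1}e$ have finite support and integer coordinates. They are linearly independent, because a nonzero polynomial in $\Q[x]$ of degree less than $d$ is coprime to $f$. Hence, their Gram determinant is a positive integer. By Vandermonde's formula and the inequality of the means,
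$$
1\le\det\left(\sum\nolimits_iw_i\lambda_i^{j+k}\right)_{0\le j,k<d}=\disc(f)\,w_1\cdots w_d\le\disc(f)\,d^{-d}.
$$
This proves (1).

Every connected component of $M$ is a model. If $\lambda$ is not representable, the components are infinite. As the degrees are bounded, for every $k$ there is a shortest path $i_1,\dots,i_k$ with $k$ vertices, and only consecutive vertices of this path are adjacent. Consider unit vectors $x_+$, $x_-$ supported on the path, with coordinates $\pm k^{-1/2}$. We choose the signs successively, so that all terms $M_{i_ji_{j+1}}x_{i_j}x_{i_{j+1}}$ are positive for $x=x_+$ and negative for $x=x_-$. The diagonal of $M$ contributes equally in both cases, and we get
$$
\lambda_d-\lambda_1\ge x_+^{T}Mx_+-x_-^{T}Mx_-\ge4(k-1)/k.
$$
Letting $k\to\infty$, we obtain $\lambda_d-\lambda_1\ge4$.
\end{proof}

\section{Examples}\label{secExample}

Let us see that all three behaviours in Theorem \ref{mult} do occur.\medskip

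\noindent{\bf Case $d=2$. }\medskip

Let $\tau=\lambda_1+\lambda_2$. Starting with $S_0=(0)$ and $D_0=(1)$, define
$$
S_{k+1}=\begin{pmatrix}S_k&I\\I&-S_k\end{pmatrix},\qquad
D_{k+1}=\begin{pmatrix}D_k&0\\0&-D_k\end{pmatrix}.
$$
The matrices $S_k$ are the signed hypercubes used by Huang \cite{Hu}. By induction, $S_k^2=kI$, $D_k^2=I$ and $S_kD_k+D_kS_k=0$.

If $\tau$ is even, we have $\disc(f)=4k$ for some $k\geq 1$, and we take $M=(\tau/2)I+S_k$. If $\tau$ is odd, we have $\disc(f)=4k+1$, and we take $M=(\tau I+D_k)/2+S_k$. In both cases $(2M-\tau I)^2=\disc(f)I$, so that $M$ is a finite model. It is signed when $\tau\in\{0,-1,-2\}$, and for any other trace we have $\tau/2\notin[-1,0]$. Therefore, for every real quadratic integer,
$$
E_s(n,\lambda)=\begin{cases}
n/2-O(1),&\mbox{if }\tau\in\{0,-1,-2\},\\
n/2-\Theta(\sqrt n),&\mbox{otherwise}.
\end{cases}
$$\smallskip

\noindent{\bf Case $\lambda=2\cos(\pi/18)$. }\medskip

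The minimal polynomial is $f=x^6-6x^4+9x^2-3$. McKee showed that it is not the minimal polynomial of any finite integer symmetric matrix \cite{McK}. Its roots lie in $(-2,2)$, and Theorem \ref{mult} gives
$$
E_s(n,\lambda)\le n/6-cn/\log n,
$$
for some $c>0$ and all large $n$. In contrast, digraphs attain the multiplicity $n/6-O(\sqrt n)$, by (\ref{bukh}).\medskip

\noindent{\bf Case $\lambda=2\cos(2\pi/m)$, with $m$ a product of many primes. }\medskip

These are Dobrowolski's examples, and they do not depend on McKee's classification. Let $m$ be the product of all odd primes up to $y\ge3$, so that $d=\varphi(m)/2$. The ring $\Z[\lambda]$ is the ring of integers of the maximal real subfield of the $m$-th cyclotomic field, and the latter field has root discriminant $m\prod_{p\mid m}p^{-1/(p-1)}$ \cite[Props. 2.7 and 2.16]{Wa}. The root discriminant does not increase when passing to a subfield. Hence,
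$$
\frac{\disc(f)^{1/d}}d\le2\prod_{p\mid m}\frac p{p-1}\,p^{-1/(p-1)}\le2\exp\left(\sum_{p\mid m}\frac{1-\log p}{p-1}\right).
$$
The last sum tends to $-\infty$ as $y\to\infty$. Thus, $\disc(f)<d^d$ for all large $y$, and we obtain infinitely many totally real algebraic integers, of unbounded degree, for which
$$
E_s(n,\lambda)\le n/d-c_\lambda\,n/\log n
$$
with $c_\lambda>0$, for all large $n$.

\end{document}
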